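\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the Bladt--S{\o}rensen theorem\\ on approximate diffusion bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bladt and S{\o}rensen approximate a diffusion bridge by joining a forward diffusion to a time-reversed one at their first meeting. Their main theorem, in its corrected form, says that the result is a bridge conditioned to meet an independent stationary diffusion. We derive this from a chain of three equalities. The reversed diffusion and the bridge are obtained from ordinary diffusions by one and the same weight, and after a meeting this weight can be moved from one path to the other. The proof involves no conditioning on null events and covers every pair of end-points. It also gives a formula for the acceptance probability. An Ornstein--Uhlenbeck example shows that the theorem is false as originally printed, so the correction is necessary.
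\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Bladt and S{\o}rensen \cite{BS}, their Theorem~2.1. The theorem matters for simulation-based inference because it identifies the distribution of an easily simulated approximation to a diffusion bridge, and thereby makes an exact Metropolis--Hastings correction possible.

The approximation is built from two independent copies of a one-dimensional diffusion. One runs forward from $a$ at time $0$, and the other runs backward from $b$ at time $\Delta$. If they meet, one follows the first up to the earliest meeting and the second from there on. If they do not, both are discarded. According to the theorem, the accepted path is distributed as a bridge from $a$ to $b$ conditioned to meet an independent auxiliary diffusion.

The statement printed in \cite{BS} starts the auxiliary diffusion from the transition density $p_\Delta(b,\cdot)$. \emph{That statement is false.} Bladt, Mider and S{\o}rensen \cite{BMS} corrected it by starting the auxiliary diffusion from the invariant distribution. We prove the corrected theorem under the original hypotheses, and we disprove the printed one. The same error was corrected in the multivariate extension by Bladt, Finch and S{\o}rensen \cite{BFS}, and Jenkins, Pollock, Roberts and S{\o}rensen \cite{JPRS} used the corrected theorem to simulate bridges without discretization error.

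The approach of \cite{BS}, which is also that of \cite{BFS}, rests on conditioning. By a comparison of time-inhomogeneous transition densities and of initial distributions, the reversed diffusion is identified with a stationary diffusion conditioned to end at $b$. Two forward diffusions are then joined, using the strong Markov property of the pair, and the result is conditioned on the null event that one of them ends at $b$. The error arose in deciding what this last step does to the auxiliary path. A natural repair is to exchange both tails at the meeting time, as in Karlin and McGregor \cite{KM}, and to find the joint distribution of the two new paths. Conditioning on the end-point then gives the theorem for almost every $b$, and a further argument is needed for a prescribed $b$. We take the corrected statement from its restatement in \cite[Section~2]{JPRS}. We have not seen the text of the proof in \cite{BMS}, so our comparison is with the conditioning argument just described.

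The advantage of the present proof is that it needs neither the transition densities of the reversed process, nor the joint distribution of two exchanged paths, nor conditioning on an end-point. We stop at a time $t<\Delta$. Up to that time, the requirement of ending at $b$ is just a weight depending on the position at time $t$, and the weight is the same for the reversed diffusion as for the bridge. Once the two paths have met, it is a function of the joined path. Only the marginal distribution of that path is needed, because the event that there is no meeting can be removed by subtraction.

The ingredients are classical, and the contribution lies in this way of combining them. The weight is Doob's $h$-transform, as used for bridges by Fitzsimmons, Pitman and Yor \cite{FPY}. Formula (\ref{reverse}) below is a standard consequence of reversibility and takes the place of Lemma~2.2 of \cite{BS}. Joining two Markov processes when they meet is Doeblin's coupling, see Lindvall \cite{L}, and the idea of applying it to a stationary second path is due to \cite{BS}.

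Section~\ref{sec2} contains the theorem, its proof and two consequences. The counterexample to the printed statement is in Section~\ref{sec3}, and Section~\ref{sec4} sums up.

\section{Approximate diffusion bridges}\label{sec2}

\subsection{The distribution of the approximate bridge}

The setting is that of \cite{BS}. We consider a regular diffusion on an interval $(\ell,r)$ that solves
\begin{equation}\label{sde}
\dd X_t=\alpha(X_t)\,\dd t+\sigma(X_t)\,\dd W_t ,
\end{equation}
where the weak solution is assumed to be unique and strong Markov. The speed density
\[
m(x)=\frac{1}{\sigma^2(x)}\exp\Bigl(2\int_z^x\frac{\alpha(y)}{\sigma^2(y)}\,\dd y\Bigr),
\]
with $z\in(\ell,r)$ fixed, is assumed to have a finite integral $M$, and $\nu=m/M$ is the invariant density.

Fix $a,b\in(\ell,r)$ and $\Delta>0$. Let $X^1$, $X^2$ and $Y$ be independent solutions of (\ref{sde}), driven by independent Wiener processes $W^1$, $W^2$ and $W^3$, with
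\[
X^1_0=a,\qquad X^2_0=b,\qquad Y_0\sim\nu .
\]
Put $\bar X_t=X^2_{\Delta-t}$. Write $C$ for the space of continuous paths $[0,\Delta]\to(\ell,r)$, and $\F_t$ for the $\sigma$-algebra on $C$ generated by the coordinates up to time $t$.

We use two standard facts, both of which are also taken as known in \cite{BS}. First, the transition density has the form
\begin{equation}\label{sym}
p_t(x,y)=k_t(x,y)\,\nu(y),\qquad k_t(x,y)=k_t(y,x)>0,
\end{equation}
with $k$ continuous; see It\^o and McKean \cite[pages 149--158]{IM}. The second is the definition of the $(0,a,\Delta,b)$-bridge. It is the continuous process $B$ with $B_\Delta=b$ such that
\begin{equation}\label{bridge}
k_\Delta(a,b)\,\E\,\varphi(B)=\E\bigl[\varphi(X^1)\,k_{\Delta-t}(X^1_t,b)\bigr]
\end{equation}
for all $t<\Delta$ and all $\F_t$-measurable $\varphi\ge0$; see \cite{FPY} or Fitzsimmons \cite[Proposition~2.2]{F}. We take $B$ independent of $Y$.

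For $x,y\in C$, let
\[
T(x,y)=\inf\{t\in[0,\Delta]:x_t=y_t\},\qquad \inf\varnothing=\infty,
\]
and let $x*y$ be the path that equals $x$ up to time $T(x,y)$ and $y$ afterwards. The approximate bridge and its meeting time are
\[
Z=X^1*\bar X,\qquad \tau=T(X^1,\bar X).
\]

\begin{theo}\label{main}
We have $P(\tau\le\Delta)>0$, and for every measurable $f\ge0$ on $C$,
\begin{equation}\label{identity}
\E\bigl[f(Z);\,\tau\le\Delta\bigr]=k_\Delta(a,b)\,\E\bigl[f(B);\,T(B,Y)\le\Delta\bigr].
\end{equation}
In particular, given $\tau\le\Delta$, the process $Z$ is distributed as a $(0,a,\Delta,b)$-bridge conditioned to meet an independent solution of (\ref{sde}) with initial density $\nu$.
\end{theo}

We prepare for the proof with a lemma about the two forward diffusions.

\begin{lem}\label{join}
Put $U=X^1*Y$ and $\rho=T(X^1,Y)$. For $t\le\Delta$ and every $\F_t$-measurable $g\ge0$,
\[
\E\bigl[g(U);\,\rho\le t\bigr]=\E\bigl[g(X^1);\,\rho\le t\bigr].
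\]
\end{lem}

\begin{proof}
In the joint filtration of $(X^1,W^1)$ and $(Y,W^3)$, the time $\rho$ is a stopping time, and $V_s=W^1_{s\wedge\rho}+W^3_s-W^3_{s\wedge\rho}$ is a continuous martingale with quadratic variation $s$. By L\'evy's characterization, $V$ is a Wiener process. Since $X^1_\rho=Y_\rho$ when $\rho<\infty$,
\[
U_s=X^1_{s\wedge\rho}+Y_s-Y_{s\wedge\rho}
=a+\int_0^s\alpha(U_u)\,\dd u+\int_0^s\sigma(U_u)\,\dd V_u .
\]
Weak uniqueness gives $\E\,g(U)=\E\,g(X^1)$. On $\{\rho>t\}$ we have $g(U)=g(X^1)$, and subtracting this common part proves the lemma for bounded $g$. Monotone convergence removes the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0=t_0<\dots<t_n=t<\Delta$. With respect to $\prod_{i=0}^n\nu(y_i)\,\dd y_i$, the vectors $(\bar X_{t_i})_{i=0}^n$ and $(Y_{t_i})_{i=0}^n$ have the densities
\[
k_{\Delta-t}(b,y_n)\prod_{i=1}^n k_{t_i-t_{i-1}}(y_i,y_{i-1})
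\qquad\text{and}\qquad
\prod_{i=1}^n k_{t_i-t_{i-1}}(y_{i-1},y_i).
\]
As $k$ is symmetric, it follows that for all $\F_t$-measurable $\varphi\ge0$,
\begin{equation}\label{reverse}
\E\,\varphi(\bar X)=\E\bigl[\varphi(Y)\,k_{\Delta-t}(Y_t,b)\bigr].
\end{equation}
This is the same weight as in (\ref{bridge}). Hence, for $\F_t$-measurable $f\ge0$,
\begin{equation}\label{chain}
\begin{aligned}
\E\bigl[f(Z);\,\tau\le t\bigr]
&=\E\bigl[f(U)\,k_{\Delta-t}(U_t,b);\,\rho\le t\bigr]\\
&=\E\bigl[f(X^1)\,k_{\Delta-t}(X^1_t,b);\,\rho\le t\bigr]\\
&=k_\Delta(a,b)\,\E\bigl[f(B);\,T(B,Y)\le t\bigr].
\end{aligned}
\end{equation}
The first equality is (\ref{reverse}) with the independent path $X^1$ held fixed, together with $Y_t=U_t$ on $\{\rho\le t\}$. The second is Lemma~\ref{join}. The third is (\ref{bridge}) with the independent path $Y$ held fixed.

Now fix $s<\Delta$ and an $\F_s$-measurable $f\ge0$, and let $t\uparrow\Delta$ in (\ref{chain}). A meeting at time $\Delta$ requires $X^1_\Delta=b$ on the left and $Y_\Delta=b$ on the right, and both events have probability zero. So monotone convergence gives (\ref{identity}) for this $f$. The two sides of (\ref{identity}) are thus finite measures that agree on the algebra $\bigcup_{s<\Delta}\F_s$. By continuity of the paths this algebra generates $\F_\Delta$, so (\ref{identity}) holds for all $f$.

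Finally, $X^1$ and $\bar X$ must cross if $X^2_\Delta>a$ and $X^1_\Delta>b$, which has positive probability by (\ref{sym}). Dividing (\ref{identity}) by its value at $f=1$ gives the last assertion.
\end{proof}

\begin{remark}
The assumption $M<\infty$ serves only to make $\nu$ a probability density. Lemma~\ref{join} holds with $Y$ replaced by an independent solution $Y^y$ started at any point $y$. Integrating over $y$ with respect to $m$ in place of $\nu$, the same proof gives, for a non-explosive diffusion with $M\le\infty$,
\[
\E\bigl[f(Z);\,\tau\le\Delta\bigr]
=\frac{p_\Delta(a,b)}{m(b)}\int_\ell^r\E\bigl[f(B);\,T(B,Y^y)\le\Delta\bigr]\,m(y)\,\dd y .
\]
\end{remark}

\subsection{Density and acceptance probability}

Let $\pi(x)=P(T(x,Y)\le\Delta)$ be the probability that the stationary diffusion meets the path $x\in C$. By Theorem~\ref{main} and Fubini's theorem,
\begin{equation}\label{density}
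P(Z\in\dd x\mid\tau\le\Delta)=\frac{\pi(x)}{\E\,\pi(B)}\,P(B\in\dd x).
\end{equation}
This is the corrected form of formula (2.8) in \cite{BS}, on which the exact Metropolis--Hastings algorithm is based. Since (\ref{identity}) retains the normalizing constant, the choice $f=1$ also gives the acceptance probability of the approximate sampler:
\begin{equation}\label{accept}
P(\tau\le\Delta)=\frac{p_\Delta(a,b)}{\nu(b)}\,\E\,\pi(B).
\end{equation}

\section{An Ornstein--Uhlenbeck bridge}\label{sec3}

This section shows that $\nu$ cannot be replaced by $p_\Delta(b,\cdot)$ in the last assertion of Theorem~\ref{main}. It plays no part in the proof above.

\begin{prop}
The statement printed as Theorem~2.1 in \cite{BS} fails for
\[
\dd X_t=-X_t\,\dd t+\sqrt2\,\dd W_t,\qquad a=b=0,\qquad \Delta=1/50 .
\]
\end{prop}

\begin{proof}
Here $\nu$ is the $N(0,1)$ density and $p_\Delta(x,\cdot)$ is the $N(e^{-\Delta}x,v^2)$ density, where $v=(1-e^{-2\Delta})^{1/2}<1/5$. Thus $p_\Delta(0,0)/\nu(0)=1/v$, and (\ref{accept}) gives $\E\,\pi(B)<1/5$.

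Let $Y'$ be an independent solution with initial density $p_\Delta(0,\cdot)$, and put $\pi'(x)=P(T(x,Y')\le\Delta)$. We can write $Y'_0=v\xi$ and $Y'_\Delta=v(e^{-\Delta}\xi+\eta)$ with $\xi$ and $\eta$ independent and standard normal. The event $\{\xi\eta<0,\ |\eta|>|\xi|\}$ has probability $1/4$. On this event $Y'_0$ and $Y'_\Delta$ have opposite signs, so $Y'$ meets every continuous path from $0$ to $0$. Hence $\E\,\pi'(B)\ge1/4$.

If the printed statement were true, (\ref{density}) would hold for $\pi'$ as well as for $\pi$. Then, almost surely,
\begin{equation}\label{bound}
\pi(B)=\pi'(B)\,\frac{\E\,\pi(B)}{\E\,\pi'(B)}<\frac45 .
\end{equation}
Now let $x$ be a path with $x_{\Delta/3}>3$ and $x_{2\Delta/3}<-3$. The process $Y$ meets $x$ unless $Y_{\Delta/3}>3$ or $Y_{2\Delta/3}<-3$. By symmetry and Chebyshev's inequality, each of these events has probability at most $1/18$, so $\pi(x)\ge8/9$. By (\ref{sym}) and (\ref{bridge}), $B$ is such a path with positive probability. This contradicts (\ref{bound}).
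\end{proof}

\section{Conclusion}\label{sec4}

The corrected Bladt--S{\o}rensen theorem reduces to the three equalities in (\ref{chain}). They express, in turn, the symmetry of the transition density, the weak uniqueness of solutions, and the definition of a bridge. The argument is valid for all end-points and all interval lengths. It yields the acceptance probability along with the distribution of the accepted path, and it shows that the auxiliary diffusion is stationary because the reversed diffusion is a reweighted stationary diffusion.

\end{document}
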